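\documentclass[a4paper, leqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\title[The arithmetic Hilbert-Samuel theorem in finite energy]{A short proof of the arithmetic Hilbert-Samuel theorem for hermitian line bundles of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\adeg}{\widehat{deg}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pE}{\mathcal{E}}
\newcommand{\pX}{\mathscr{X}}
\newcommand{\aA}{\mathscr{A}}
\newcommand{\aB}{\mathscr{B}}
\newcommand{\aK}{\mathscr{K}}
\newcommand{\aL}{\mathscr{L}}
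\newcommand{\aN}{\mathscr{N}}
\newcommand{\ov}{\overline}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the arithmetic Hilbert-Samuel theorem of Berman and Freixas i Montplet for semi-positive metrics of finite energy on semi-ample and big line bundles. It uses neither geodesics in the space of metrics nor positivity of direct images. H\"older's inequality reduces the theorem to a rough bound for Gram determinants, which we obtain by extracting approximate roots of Chebyshev polynomials. The proof allows any line bundle in place of the canonical twist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The arithmetic Hilbert-Samuel theorem recovers the height of an arithmetic variety from the covolumes of its lattices of sections. For ample line bundles with smooth positive metrics it is due to Gillet-Soul\'e \cite{GS}. Abbes-Bouche \cite{AB} found a direct proof, and Zhang \cite{Zhang} weakened the positivity assumptions. The natural metrics on compactified Shimura varieties are singular along the boundary \cite{BKK}, and this led Berman and Freixas i Montplet \cite{BF} to extend the theorem to all semi-positive metrics of finite height. These are the metrics of finite energy of \cite{BEGZ}.

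The purpose of this article is to give a simpler proof of their result. Let $\pX$ be an integral scheme of Krull dimension $d$, flat and projective over $\ZZ$, with $\pX_\QQ$ smooth. Let $\aL$ be a line bundle which is nef on vertical fibers, with $\aL_\QQ$ semi-ample and big. Write $\ov{\aL}$ for $\aL$ together with a semi-positive metric of finite energy, and let $\aK$ be a line bundle extending $K_{\pX_\QQ}$. Metrics and volume forms on $\pX(\CC)$ are always taken invariant under complex conjugation. The following is \cite[Thm. 1.1]{BF}.

\begin{theorem}\label{thm:main}
As $k\to+\infty$,
\[
\adeg H^0(\pX,\aL^{\otimes k}\otimes\aK)_{L^2}=h_{\ov{\aL}}(\pX)\frac{k^d}{d!}+o(k^d).
\]
\end{theorem}

The canonical bundle plays no role in our argument. Fix a smooth volume form $\mu$ on $\pX(\CC)$. Call a metric \emph{tame} if it is a smooth metric times $e^{-g}$, where $e^{tg}\in L^1(\mu)$ for every $t\in\RR$.

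\begin{theorem}\label{thm:twist}
Let $\ov{\aN}$ be a line bundle on $\pX$ with a tame metric. The sections of $\ov{\aL}^{\otimes k}\otimes\ov{\aN}$ have finite $L^2(\mu)$ norm, and as $k\to+\infty$,
\[
\adeg H^0(\pX,\aL^{\otimes k}\otimes\aN)_{L^2}=h_{\ov{\aL}}(\pX)\frac{k^d}{d!}+o(k^d).
\]
\end{theorem}

Theorem \ref{thm:main} is the case $\aN=\aK$, with the smooth metric defined by $|s|^2\mu=i^{(d-1)^2}s\wedge\ov{s}$. Log-singular metrics are tame, so \cite[Thm. 1.2]{BF} is a special case as well.

The proof in \cite{BF} joins metrics by weak geodesics, obtained by solving a homogeneous Monge-Amp\`ere equation. Along these it applies the positivity of direct images of Berndtsson and Berndtsson-P\u{a}un \cite{Berndtsson, BP}. It also uses the main theorem of Berman-Boucksom \cite{BB}, and a uniform domination of the Bergman measure by the Monge-Amp\`ere measure.\footnote{We follow the statements and numbering of the 2012 arXiv version. The domination \cite[Prop. 2.4]{BF} cannot hold at a point where the curvature degenerates and some adjoint section does not vanish. According to \cite{Hou}, the journal version poses the underlying analytic statement for semi-positive line bundles as a question. We prove Theorem \ref{thm:main} under the original hypothesis that $\aL_\QQ$ is semi-ample and big.} Berndtsson's theorem also underlies later work on finite energy metrics on ample line bundles, such as \cite{DLR, Hisamoto}. In the ample case, Darvas-Xia \cite[Thm. 2.11]{DX} extended the analytic statement to arbitrary twists. Hou \cite{Hou} studies it for semi-positive line bundles in adjoint form.

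We use none of these tools. The logarithm of a Gram determinant is a convex function of the weight, by H\"older's inequality. Because of this, the exact asymptotics for smooth metrics extend to metrics of finite energy as soon as the determinant is bounded by the energy up to \emph{some} constant factor. A rough bound of this kind survives Noether normalization, so it is a question about polynomials. For a smooth weight, the sub-mean inequality provides polynomials of small norm in very large degree. We bring them down to a prescribed degree by extracting approximate roots. Apart from standard algebraic geometry and the basic properties of the energy that define the height, we quote three results: the theorem of Gillet-Soul\'e, the regularization of semi-positive metrics, and the Ohsawa-Takegoshi theorem on a polydisc.

Several of the ideas have earlier sources. The link between determinants and monic polynomials of least norm goes back to Zaharjuta \cite{Zaharjuta}. Witt Nystr\"om \cite{WN} developed it for line bundles, and Yuan \cite{Yuan} in the arithmetic setting. Roots of sections are familiar as weights in $L^2$ extension from Siu's work \cite{Siu}. A global existence theorem close to our Lemma \ref{lem:root} is due to He-Testorf-Wang \cite[Thm. B$'$]{HTW}. Dilating the difference of two potentials is a device of Darvas-Di Nezza-Lu \cite{DDL}. Lemma \ref{lem:bergman} is a form of Berman's pointwise Morse inequality \cite{Berman}, and Proposition \ref{prop:smooth} is Zhang's argument as adapted in \cite{BF}. We include proofs of both.

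The article is organized as follows. Section \ref{sec:prelim} collects the facts we need on the energy, Gram determinants and Bergman functions. Section \ref{sec:poly} constructs the polynomials of small norm. In section \ref{sec:arith} we deduce the rough bound and prove Theorem \ref{thm:twist}.

\section{Energy, determinants and Bergman functions}\label{sec:prelim}

\subsection{}
Let $X$ be a complex projective manifold of pure dimension $n=d-1$, possibly disconnected, and $\mu$ a smooth volume form of mass $1$. Let $L$ be a semi-ample line bundle, big on each component of $X$, and $h_0$ a smooth metric on $L$ with first Chern form $\omega\geq0$. Pointwise norms $|s|$ refer to $h_0$ and its powers. With $dd^c=\frac{i}{2\pi}\partial\ov{\partial}$, the metric $h_0e^{-u}$ has curvature $\omega_u=\omega+dd^cu$, and it is semi-positive when $u$ is $\omega$-psh. Lebesgue measure is denoted by $\lambda$.

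\subsection{The energy functional}
For a bounded $\omega$-psh function $u$, put
\[
\pE(u)=\frac1d\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j}.
\]
For an arbitrary $\omega$-psh function $\phi$, let $\pE(\phi)$ be the infimum of $\pE(u)$ over the bounded $\omega$-psh functions $u\geq\phi$. We say that $\phi$ has \emph{finite energy} if $\pE(\phi)>-\infty$. The functional $\pE$ is non-decreasing, and continuous along decreasing sequences \cite[Prop. 2.10]{BEGZ}. For smooth $\omega$-psh functions $u\leq v$, integration by parts gives
\begin{equation}\label{eq:energy}
\pE(v)-\pE(u)=\frac1d\sum_{j=0}^n\int_X(v-u)\,\omega_u^j\wedge\omega_v^{n-j}\geq\frac1d\int_X(v-u)\,\omega_u^n.
\end{equation}
We use Demailly's regularization theorem in its semi-ample form \cite[Cor. C]{CGZ}, \cite[Thm. 7.1]{BE}.

\begin{theorem}\label{thm:reg}
Every $\omega$-psh function is the limit of a decreasing sequence of smooth $\omega$-psh functions.
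\end{theorem}

\subsection{Gram determinants}\label{subsec:gram}
Let $\mathbf{s}=(s_1,\ldots,s_N)$ be independent holomorphic sections of a smooth hermitian line bundle on $X$. For a measurable function $\psi$, finite almost everywhere, put $\|s\|_\psi^2=\int_X|s|^2e^{-\psi}d\mu$ and
\[
D(\mathbf{s},\psi)=\log\frac1{N!}\int_{X^N}|\det(s_i(y_j))|^2e^{-\psi(y_1)-\cdots-\psi(y_N)}d\mu^{\otimes N}\in(-\infty,+\infty].
\]
As a function of $\psi$, this is non-increasing. It is convex by H\"older's inequality, and continuous along decreasing sequences by monotone convergence. If $e^{-\psi}$ is integrable, expanding the determinant shows that $D(\mathbf{s},\psi)=\log\det(\langle s_i,s_j\rangle_\psi)$. Hadamard's inequality then reads $D(\mathbf{s},\psi)\leq\sum_i\log\|s_i\|_\psi^2$.

\subsection{The Bergman function}
For a smooth function $w$, not necessarily $\omega$-psh, and an integer $r\geq1$, let
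\[
B_r(y)=\sup_{0\neq s\in H^0(X,L^{\otimes r})}\frac{|s(y)|^2e^{-rw(y)}}{\|s\|_{rw}^2}.
\]

\begin{lemma}\label{lem:bergman}
Let $\theta\geq0$ be a smooth $(1,1)$-form with $\omega_w\leq\theta$. The functions $r^{-n}B_r$ are uniformly bounded, and $\limsup_r r^{-n}B_r\leq\theta^n/\mu$ pointwise.
\end{lemma}

\begin{proof}
Choose coordinates centered at $y$ such that, at $y$, we have $\mu=\lambda$ and $\theta=dd^c\sum a_i|z_i|^2$. Choose a frame of $L$ in which the weight of $h_0e^{-w}$ has no pluriharmonic terms of order $\leq2$. This weight is then at most $\sum a_i|z_i|^2+O(|z|^3)$. Fix $\rho>0$ and integrate over the polydisc of radius $\rho/\sqrt r$. The sub-mean inequality on tori gives
\[
\|s\|_{rw}^2\geq(1-o(1))\,r^{-n}|s(y)|^2e^{-rw(y)}\prod_{i=1}^n\int_{|\zeta|<\rho}e^{-a_i|\zeta|^2}d\lambda(\zeta)
\]
as $r\to\infty$, uniformly in $s$ and $y$. Taking $\rho=1$ proves the first claim. Letting $r\to\infty$ and then $\rho\to\infty$ gives $\limsup r^{-n}B_r(y)\leq\prod(a_i/\pi)$, which is the value of $\theta^n/(n!\,\mu)$ at $y$.
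\end{proof}

\section{Chebyshev polynomials and their roots}\label{sec:poly}

\subsection{Approximate roots}
Order $\NN^d$ lexicographically. A power series in $z_1,\ldots,z_d$ is \emph{$\alpha$-monic} if it has the form $z^\alpha+\sum_{\alpha'>\alpha}c_{\alpha'}z^{\alpha'}$. Let $P_\alpha$ be the set of $\alpha$-monic homogeneous polynomials. Denote by $\Delta$ the unit disc, and by $\sigma$ the invariant probability measure on the unit sphere $S\subset\CC^d$.

\begin{theorem}[Ohsawa-Takegoshi \cite{OT}]\label{thm:OT}
Let $u$ be psh on $\Delta^d$. A holomorphic function $q'$ on $\{0\}\times\Delta^{d-1}$ has a holomorphic extension $Q$ to $\Delta^d$ with
\[
\int_{\Delta^d}|Q|^2e^{-u}d\lambda\leq c_d\int_{\Delta^{d-1}}|q'|^2e^{-u(0,\cdot)}d\lambda,
\]
provided the right hand side is finite. The constant $c_d$ depends only on $d$.
\end{theorem}

At the cost of doubling $c_d$, we may insert the factor $|z_1|^{-1}$ in the left hand integral. Indeed, apply the theorem to the weight $u(\zeta^2,z')$, where $z'=(z_2,\ldots,z_d)$. The part of the extension which is even in $\zeta$ still extends $q'$ and has no larger norm. Write it as $Q(\zeta^2,z')$ and substitute $z_1=\zeta^2$.

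The next lemma provides a substitute for the $2m$-th root of a polynomial.

\begin{lemma}\label{lem:root}
Let $m\geq1$ and $\beta=2m\alpha+\gamma$, with $\alpha\in\NN^d$ and $\gamma\in\{0,\ldots,m-1\}^d$. For every $p\in P_\beta$ there is $q\in P_\alpha$ such that
\[
\int_S|q|^2|p|^{-1/m}d\sigma\leq C_d,
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
We first show, by induction on $d$, that for any $\beta$-monic polynomial $p$, homogeneous or not, there is an $\alpha$-monic holomorphic function $q$ on $\Delta^d$ with
\begin{equation}\label{eq:polydisc}
\int_{\Delta^d}|q|^2|p|^{-1/m}d\lambda\leq 2^dc_1\cdots c_d.
\end{equation}
For $d=0$ we have $p=1$ and take $q=1$. In general, write $p=z_1^{\beta_1}p_1$. Then $p_1(0,\cdot)$ is $(\beta_2,\ldots,\beta_d)$-monic, and the induction hypothesis attaches to it a function $q'$. Extend $q'$ to $Q$ using the weight $u=\frac1m\log|p_1|$ and the factor $|z_1|^{-1}$. The function $q=z_1^{\alpha_1}Q$ is $\alpha$-monic, and \eqref{eq:polydisc} follows from
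\[
|q|^2|p|^{-1/m}=|Q|^2|z_1|^{-\gamma_1/m}e^{-u}\leq|Q|^2|z_1|^{-1}e^{-u}.
\]

Now let $p$ be homogeneous, so that $|p|$ is invariant under $z\mapsto e^{it}z$. Then \eqref{eq:polydisc} still holds after we replace $q$ by its homogeneous part of degree $|\alpha|$, which lies in $P_\alpha$. The integrand becomes homogeneous of degree $-|\gamma|/m\leq0$. Its mean on $S$ is therefore at most its mean on the unit ball, which is contained in $\Delta^d$.
\end{proof}

\subsection{Polynomials of small norm}\label{subsec:small}
Assume that $L$ has sections $x_1,\ldots,x_d$ with $\sum|x_i|^2=1$. They define a morphism $f:X\to\PP^n$, and $\omega$ is the pull-back of the Fubini-Study form. Since $L$ is big, $f$ is surjective and generically finite on each component. A homogeneous polynomial $p$ of degree $r$ gives a section $p(x)$ of $L^{\otimes r}$. Its norm at $y$ is $|p(z)|$, for any $z\in S$ above $f(y)$.

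The point of the next proposition is that it holds in every degree, with a constant independent of the weight.

\begin{proposition}\label{prop:small}
Let $w\leq0$ be a smooth function and $\theta\geq0$ a smooth $(1,1)$-form with $\omega_w\leq\theta$. Put $I=1+\int_X(-w)\,\theta^n$. For every $k\geq1$ there are polynomials $q_\alpha\in P_\alpha$, $|\alpha|=k$, such that
\[
\sum_{|\alpha|=k}\log^+\int_X|q_\alpha(x)|^2e^{-kw}\omega^n\leq CIk^d,
\]
where $C$ depends only on $d$ and $\deg f$.
\end{proposition}

\begin{proof}
We begin in large degree. Let $\mathbf{x}_r$ be the family of monomials $x^\beta$, $|\beta|=r$. They are independent because $f$ is surjective. The function $t\mapsto D(\mathbf{x}_r,trw)$ is convex, and it is non-positive at $t=0$ by Hadamard's inequality. So its value at $t=1$ is at most its derivative there. If $(\eta_i)$ is an orthonormal basis of the span of $\mathbf{x}_r$ for $\|\cdot\|_{rw}$, this says that
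\[
D(\mathbf{x}_r,rw)\leq r\int_X(-w)\sum_i|\eta_i|^2e^{-rw}d\mu\leq r\int_X(-w)B_r\,d\mu.
\]
By Lemma \ref{lem:bergman} and Fatou's lemma, there is an integer $m\geq1$, depending on $w$, such that
\[
D(\mathbf{x}_r,rw)\leq Ir^d\quad\text{and}\quad B_r\leq e^r\qquad\text{for all }r\geq m.
\]
For such $r$, apply the Gram-Schmidt process to the $x^\beta$ in decreasing order. It yields the $L^2$ Chebyshev polynomials $p_\beta\in P_\beta$, and $\sum_{|\beta|=r}\log\|p_\beta(x)\|_{rw}^2=D(\mathbf{x}_r,rw)$. Put $T(\beta)=\log\|p_\beta(x)\|_{rw}^2+r(1+\log d)$. Then
\begin{equation}\label{eq:T}
\sum_{|\beta|=r}T(\beta)\leq CIr^d\qquad\text{and}\qquad|p_\beta(x)|^2\leq d^{-r}e^{T(\beta)+rw}.
\end{equation}
Cauchy's inequality on the torus $\{|z_i|^2=1/d\}\subset S$ gives $\sup_S|p_\beta|^2\geq d^{-r}$. As $w\leq0$, it follows that $T(\beta)\geq0$.

We now descend to degree $k$. The multi-indices $2m\alpha+\gamma$, with $|\alpha|=k$ and $\gamma\in\{0,\ldots,m-1\}^d$, are pairwise distinct. Their degrees take at most $dm$ values, all between $2mk$ and $(d+2)mk$. By \eqref{eq:T} and $T\geq0$, the sum of $T$ over all of them is at most $CIm(mk)^d$. There are $m^d$ choices of $\gamma$, so one of them satisfies
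\begin{equation}\label{eq:pigeon}
\sum_{|\alpha|=k}T(2m\alpha+\gamma)\leq CImk^d.
\end{equation}
Fix this $\gamma$. For $\beta=2m\alpha+\gamma$, let $q_\alpha$ be the polynomial attached to $p_\beta$ by Lemma \ref{lem:root}. Since $|\beta|\geq2mk$ and $w\leq0$, \eqref{eq:T} gives $e^{-kw}\leq e^{T(\beta)/(2m)}|p_\beta(x)|^{-1/m}$. Hence
\[
\int_X|q_\alpha(x)|^2e^{-kw}\omega^n\leq e^{T(\beta)/(2m)}(\deg f)\int_S|q_\alpha|^2|p_\beta|^{-1/m}d\sigma\leq Ce^{T(\beta)/(2m)}.
\]
Take $\log^+$, sum over $\alpha$ and use \eqref{eq:pigeon}. The integer $m$ cancels.
\end{proof}

\section{Metrics of finite energy and arithmetic degrees}\label{sec:arith}

\subsection{}\label{subsec:setup}
Let $\pX$ and $\aL$ be as in the introduction, and put $X=\pX(\CC)$, $L=\aL_\CC$. The components of $X$ are Galois conjugate, so $L$ is big on each of them. Write $\ov{\aL}_\phi=(\aL,h_0e^{-\phi})$. For smooth $\phi$, the heights of \cite{BGS} satisfy
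\begin{equation}\label{eq:height}
h_{\ov{\aL}_\phi}(\pX)=h_{\ov{\aL}_0}(\pX)+\frac d2\,\pE(\phi).
\end{equation}
For $\phi$ of finite energy, this formula is the definition of the height. Neither the height nor the finiteness of the energy depends on the reference metric $h_0$.

Fix a line bundle $\aN$ with a smooth metric. After rescaling this metric, we may assume that $\mu$ has mass $1$. Put $M_k=H^0(\pX,\aL^{\otimes k}\otimes\aN)$, and let $D_k(\psi)=D(\mathbf{s},\psi)$ for a $\ZZ$-basis $\mathbf{s}$ of $M_k$. The arithmetic degree is minus the logarithm of the covolume, so
\[
\adeg(M_k,\|\cdot\|_\psi)=-\tfrac12D_k(\psi).
\]

Until the last step of \S\ref{subsec:proof}, \emph{we assume that $\aL_\QQ$ is globally generated}. Then $d$ general sections of $\aL_\QQ$ have no common zero on $X$. Clearing denominators, we get $x_1,\ldots,x_d\in H^0(\pX,\aL)$ with this property. We define $h_0$ by $\sum|x_i|^2=1$, as in \S\ref{subsec:small}. By Serre's finiteness theorem for $f_*\aN_\QQ$, the $\QQ[x_1,\ldots,x_d]$-module $\bigoplus_{k\geq0}M_{k,\QQ}$ is generated by finitely many sections $\tau_i\in M_{e_i}$.

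\subsection{Smooth metrics}
We start from the classical theorem \cite[Thm. 8]{GS}; see also \cite{AB} and \cite[Thm. 1.4]{Zhang}.

\begin{theorem}[Gillet-Soul\'e]\label{thm:GS}
Let $\ov{\aB}$ and $\ov{\aN}{}'$ be smooth hermitian line bundles on $\pX$, with $\ov{\aB}$ ample and positively curved. Then
$\adeg H^0(\pX,\aB^{\otimes j}\otimes\aN')_{L^2}=h_{\ov{\aB}}(\pX)j^d/d!+o(j^d)$.
\end{theorem}

\begin{proposition}\label{prop:smooth}
If $u$ is smooth, $\omega$-psh and invariant under conjugation, then $k^{-d}D_k(ku)\to-2h_{\ov{\aL}_u}(\pX)/d!$.
\end{proposition}

\begin{proof}
Let $M'\to M$ be an injection of euclidean lattices, of norm at most $e^a$. Suppose that $M_\QQ$ is spanned by elements of $M$ of norm at most $e^b$. Completing the image of a basis of $M'$ by such elements, we find
\begin{equation}\label{eq:lattice}
\adeg M\geq\adeg M'-a\rk M'-b\,(\rk M-\rk M').
\end{equation}

Fix a very ample $\aA$ with a smooth positively curved metric. Choose non-zero sections $s$ of $\aA$ and $s'$ of $\aL^{\otimes l}\otimes\aA^{-1}$. The latter exists for some $l\geq1$ because $\aL_\QQ$ is big. Give $M_{k,j}=H^0(\pX,\aL^{\otimes k}\otimes\aA^{\otimes j}\otimes\aN)$ its $L^2$ norm, using $\ov{\aL}_u$. By Serre's theorem on $\PP(\aL_\QQ\oplus\aA_\QQ)$, the sum $\bigoplus_{k,j\geq0}M_{k,j,\QQ}$ is a finite module over the algebra generated by the sections of $\aL_\QQ$ and $\aA_\QQ$. So $M_{k,j,\QQ}$ is spanned by elements of $M_{k,j}$ of norm at most $e^{C(k+j+1)}$.

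Fix an integer $\nu>l$ and put $j=\lfloor k/\nu\rfloor$. Multiplication by $(s')^j$ and by $s^j$ gives injections
\[
M_{k-lj,j}\longrightarrow M_{k,0}\longrightarrow M_{k,j}
\]
of norm at most $e^{Ck/\nu}$. The bundles $\aL^{\otimes(\nu-l)}\otimes\aA$ and $\aL^{\otimes\nu}\otimes\aA$ are positively curved. They are ample on every fiber because $\aL$ is nef there, and hence ample. Apply Riemann-Roch and Theorem \ref{thm:GS} to them, in each residue class of $k$ modulo $\nu$. By multilinearity of intersection numbers, both outer lattices have rank and arithmetic degree
\[
\big(\deg L+O(1/\nu)\big)\frac{k^n}{n!}+o(k^n)\quad\text{and}\quad\big(h_{\ov{\aL}_u}(\pX)+O(1/\nu)\big)\frac{k^d}{d!}+o(k^d).
\]
The rank of $M_{k,0}$ lies between their ranks. By \eqref{eq:lattice} for the two injections, its arithmetic degree has the same expansion as theirs. Let $k\to\infty$ and then $\nu\to\infty$.
\end{proof}

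\subsection{A rough bound for the determinant}

\begin{proposition}\label{prop:rough}
There is a constant $C$ such that the following hold for every $k>2\max e_i$.

i. If $e^{-\psi}$ is integrable, then $D_k(\psi)\leq Ck^n\big(1+\log^+\int_Xe^{-\psi}d\mu\big)$.

ii. If $u\leq v$ are smooth $\omega$-psh functions and $b\geq1$, then
\[
D_k\big(kb(u-v)\big)\leq Ck^d\Big(1+b^d\big(\pE(v/2)-\pE(u/2)\big)\Big).
\]
\end{proposition}

\begin{proof}
List the sections $\tau_ix^\alpha$, $|\alpha|=k-e_i$, by increasing $i$ and, for each $i$, by decreasing $\alpha$. Discard those which lie in the span of their predecessors. What remains is a basis $\mathbf{s}$ of a sublattice of finite index in $M_k$, so $D_k(\psi)\leq D(\mathbf{s},\psi)$. For any choice of $q_\alpha\in P_\alpha$, replacing each $\tau_ix^\alpha$ in $\mathbf{s}$ by $\tau_iq_\alpha(x)$ is a unitriangular change of basis over $\CC$. It preserves the Gram determinant. The $|\tau_i|$ are bounded, so Hadamard's inequality gives
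\begin{equation}\label{eq:hadamard}
D_k(\psi)\leq Ck^n+\sum_i\sum_{|\alpha|=k-e_i}\log^+\|q_\alpha(x)\|_\psi^2.
\end{equation}
The choice $q_\alpha=z^\alpha$ proves \emph{i}.

For \emph{ii}, write $\omega^n=J\mu$. Locally, $J$ is a positive smooth function times the squared modulus of the Jacobian of $f$, which is a non-zero holomorphic function. We can therefore fix $a>1$ so large that $J^{-1/(a-1)}$ is integrable. Put $w=2ab(u-v)\leq0$. Then
\[
\omega_w=\omega+2ab(\omega_u-\omega_v)\leq2ab(\omega+\omega_u)=4ab\,\omega_{u/2}=:\theta,
\]
and by \eqref{eq:energy},
\[
I=1+\int_X(-w)\,\theta^n\leq1+d\,(4ab)^d\big(\pE(v/2)-\pE(u/2)\big).
\]
Let $\psi=kw/2-\log J$. Since $k-e_i\geq k/2$, we have $e^{-\psi}\mu\leq e^{-(k-e_i)w}\omega^n$. Inserting in \eqref{eq:hadamard} the polynomials of Proposition \ref{prop:small}, in the degrees $k-e_i$, we get $D_k(\psi)\leq CIk^d$. Finally,
\[
kb(u-v)=\frac1a\,\psi+\Big(1-\frac1a\Big)\frac{\log J}{a-1}.
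\]
We conclude by the convexity of $D_k$, applying \emph{i} to $(\log J)/(a-1)$.
\end{proof}

\subsection{The arithmetic Hilbert-Samuel theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Write $\ov{\aL}=\ov{\aL}_\phi$, and let the metric of $\ov{\aN}$ be $e^{-g}$ times the smooth metric of \S\ref{subsec:setup}. We must show that $e^{-k\phi-g}$ is integrable and that
\[
k^{-d}D_k(k\phi+g)\longrightarrow c:=-2h_{\ov{\aL}}(\pX)/d!.
\]

\emph{Step 1: $\aL_\QQ$ is globally generated and $g=0$.} By Theorem \ref{thm:reg} there are smooth $\omega$-psh functions $\phi_j\searrow\phi$. Averaging makes them invariant under conjugation. Multiplying the $x_i$ by a large integer subtracts a large constant from $\phi$ and the $\phi_j$, so we may assume $\phi_j\leq0$. Then $\pE(\phi/2)\geq\pE(\phi)>-\infty$, and therefore
\[
\delta_j:=\pE(\phi_j/2)-\pE(\phi/2)\longrightarrow0.
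\]
Apply Proposition \ref{prop:rough} \emph{ii} with $v=0$ or $v=\phi_j$, and with $u=\phi_i$, and let $i\to\infty$. For $k>2\max e_i$ and $b\geq1$ we obtain
\begin{equation}\label{eq:two}
D_k(2k\phi)\leq Ak^d\qquad\text{and}\qquad D_k\big(kb(\phi-\phi_j)\big)\leq Ck^d(1+b^d\delta_j),
\end{equation}
where $A$ and $C$ do not depend on $k$, $j$ or $b$.

For fixed $k$, the Gram matrices of $M_k$ for the weights $2k\phi_j$ are positive definite and increase with $j$. Their determinants are bounded by \eqref{eq:two}, so the matrices are bounded. For trivial $\aN$, this shows that $\sum_i|x_i|^{2k}e^{-2k\phi}$ is integrable for all large $k$. Hence
\begin{equation}\label{eq:integrable}
e^{t\phi}\in L^1(\mu)\quad\text{for every }t\in\RR.
\end{equation}

Now fix $0<\varepsilon<1/2$ and write $\phi$ as the convex combination
\[
\phi=(1-2\varepsilon)\,\phi_j+\varepsilon\cdot2\phi_j+\varepsilon\cdot\frac{\phi-\phi_j}{\varepsilon}.
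\]
Since $D_k$ is convex and non-increasing, \eqref{eq:two} with $b=1/\varepsilon$ gives
\[
D_k(k\phi_j)\leq D_k(k\phi)\leq(1-2\varepsilon)D_k(k\phi_j)+\varepsilon k^d\big(A+C+C\varepsilon^{-d}\delta_j\big).
\]
By Proposition \ref{prop:smooth} and \eqref{eq:height}, $\lim_j\lim_kk^{-d}D_k(k\phi_j)=c$. Divide by $k^d$, and let first $k\to\infty$, then $j\to\infty$, and finally $\varepsilon\to0$. We get $k^{-d}D_k(k\phi)\to c$.

\emph{Step 2: $\aL_\QQ$ is globally generated and $g$ is arbitrary.} By \eqref{eq:integrable} and Cauchy-Schwarz, $e^{-k\phi-tg}$ is integrable for all $t\in\RR$. The function $F_k(t)=D_k(k\phi+tg)$ is thus finite and convex. For fixed $t$, \eqref{eq:two} and Proposition \ref{prop:rough} \emph{i} give
\[
F_k(t)\leq\tfrac12D_k(2k\phi)+\tfrac12D_k(2tg)\leq\tfrac12Ak^d+O(k^n).
\]
For $t\geq1$, convexity and Step 1 then yield
\[
|F_k(1)-F_k(0)|\leq\frac{\max\{F_k(t),F_k(-t)\}-F_k(0)}{t}\leq\frac{A/2-c}{t}\,k^d+o(k^d).
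\]
As $t$ can be taken arbitrarily large, $k^{-d}F_k(1)\to c$.

\emph{Step 3: $\aL_\QQ$ is semi-ample.} Choose $\ell\geq1$ such that $\aL_\QQ^{\otimes\ell}$ is globally generated. The metric of $\ov{\aL}^{\otimes\ell}$ has finite energy, and the corresponding height is $\ell^dh_{\ov{\aL}}(\pX)$. By \eqref{eq:integrable} for this bundle, the metric of $\ov{\aL}$ is tame. So is that of $\ov{\aL}^{\otimes i}\otimes\ov{\aN}$, by Cauchy-Schwarz. Step 2, applied to $\ov{\aL}^{\otimes\ell}$ with these twists for $0\leq i<\ell$, proves the theorem along each residue class of $k$ modulo $\ell$.
\end{proof}

\end{document}
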